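\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\PIH}{\textsf{PIH}}
\newcommand{\ULC}{\textsc{ULC}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Parameterized Approximability of Unique Games\\ and the Parameterized Inapproximability Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Unique Label Cover} (\ULC), the deletion form of Unique Games, every edge of a graph carries a permutation of an alphabet, and we seek a labeling of the vertices that violates at most $k$ edges. With $k$ as the only parameter and the alphabet as part of the input, the problem is \Wone-hard. We give a fixed parameter tractable (\FPT) approximation algorithm with ratio $3/2$. We then show that the optimality of this ratio is \emph{equivalent} to the Parameterized Inapproximability Hypothesis (\PIH) of Lokshtanov, Ramanujan, Saurabh and Zehavi, in its algorithmic form. If \PIH{} holds, no ratio below $3/2$ is possible. If it fails, the optimum can be estimated within every ratio $1+\epsilon$ in \FPT{} time.

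The algorithm rests on a classification of binary constraint satisfaction by the type of its constraints. Under \PIH, for every class of relations closed under deleting and duplicating values, the best \FPT-approximation ratio is $1$, $2$ or unbounded.
\end{abstract}

\section{Introduction}

An instance of \textsc{Unique Label Cover} (\ULC) consists of a graph $G$, an alphabet $\Sigma$, an integer $k$, and a permutation $\pi_e$ of $\Sigma$ for every (arbitrarily oriented) edge $e=uv$. A labeling $\beta\colon V(G)\to\Sigma$ \emph{satisfies} $e$ if $\pi_e(\beta(u))=\beta(v)$, and \emph{violates} it otherwise. The question is whether some labeling violates at most $k$ edges. These are the unique games of Khot~\cite{Khot}, and for $|\Sigma|=2$ they include \textsc{Edge Bipartization}.

Chitnis et al.~\cite{CCHPP} proved that \ULC{} is \FPT{} when parameterized by $k+|\Sigma|$, and \Wone-hard when parameterized by $k$ alone. Iwata, Wahlstr\"om and Yoshida~\cite{IWY} improved the running time to $|\Sigma|^{2k}N^{\Oh(1)}$, where $N$ is the input size. In polynomial time, a logarithmic ratio is known~\cite{GT}.

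Lokshtanov, Ramanujan, Saurabh and Zehavi~\cite{LRSZ} obtained their \FPT{} $2$-approximation for \textsc{Directed Odd Cycle Transversal} by approximating \textsc{Colorful Walk Cover}, a directed, vertex-deletion form of \ULC. The alphabet size is a parameter of their algorithm. For their lower bound they introduced a hypothesis on \textsc{Binary Constraint Satisfaction} (BCSP) parameterized by the number of variables. In $\epsilon$-\textsc{gap-BCSP} one must tell satisfiable instances from those in which every assignment violates at least an $\epsilon$ fraction of the constraints.

\begin{hypothesis}[Parameterized Inapproximability Hypothesis (\PIH)]
There is an $\epsilon>0$ for which $\epsilon$-\textsc{gap-BCSP} has no \FPT{} algorithm.
\end{hypothesis}

This is the algorithmic form mentioned in~\cite{LRSZ}. The main form stated there asks for \Wone-hardness. Guruswami et al.~\cite{GLRSW} derived \PIH{} from the Exponential Time Hypothesis, but that hypothesis has recently been refuted (see~\cite{MIT}). Whether \PIH{} follows from $\FPT\neq\Wone$ is open. Some of its consequences, such as the inapproximability of \textsc{Clique}~\cite{Lin}, have been proved without it. It is therefore important to know which lower bounds really need \PIH, and which constraints make it hard.

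We answer the first question for Unique Games and find the exact ratio. We know of no earlier constant-factor \FPT-approximation for \ULC{} with parameter $k$ alone.

\begin{theorem}\label{thm:approx}
\ULC{} has an \FPT-approximation algorithm with ratio $3/2$. It is deterministic and runs in time $2^{2^{\Oh(k)}}N^{\Oh(1)}$, whatever the size of the alphabet.
\end{theorem}

Let $\opt$ be the least number of violated edges, and let $\rho$-\textsc{gap-ULC} be the problem of telling $\opt\le k$ from $\opt>\rho k$, with parameter $k$.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] \PIH{} holds.
\item[(b)] For every $1<\rho<3/2$, the problem $\rho$-\textsc{gap-ULC} has no \FPT{} algorithm.
\item[(c)] For some $\rho>1$, the problem $\rho$-\textsc{gap-ULC} has no \FPT{} algorithm.
\end{enumerate}
\end{theorem}

Thus the approximation threshold of \ULC{} is either $1$ or $3/2$, and \PIH{} decides which. The closest earlier equivalence is that of Karthik, Lee and Manurangsi~\cite{KLM}, between the inapproximability of BCSP, \textsc{Max Coverage} and $k$-\textsc{Median}. Tight \FPT{} ratios for linear equations modulo a fixed integer are given by Dabrowski et al.~\cite{DJOOW26}. In their setting the alphabet is constant.

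Our last result answers the second question. A \emph{relation} is a set $R\subseteq A\times B$ with $A$ and $B$ finite. A class $\cF$ of relations is \emph{closed} if it is closed under renaming, deleting and duplicating elements of $A$ and of $B$. The \emph{matching} $M_t$ and the \emph{half graph} $H_t$ are the relations $i=j$ and $i\le j$ on $[t]\times[t]$. In \textsc{Max-BCSP}$(\cF)$ all relations come from $\cF$, we maximize the number of satisfied constraints, and the parameter is the number of constraints.

\begin{theorem}\label{thm:tri}
Let $\cF$ be a closed class of relations.
\begin{enumerate}
\item If $\cF$ misses some matching and some half graph, then \textsc{Max-BCSP}$(\cF)$ is \FPT.
\item If $\cF$ misses some matching but contains all half graphs, then \textsc{Max-BCSP}$(\cF)$ has an \FPT-approximation with ratio $2$. Under \PIH{} it has none with a smaller constant ratio.
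\item If $\cF$ contains all matchings, then under \PIH{} it has no constant-factor \FPT-approximation.
\end{enumerate}
\end{theorem}

The new part is the algorithm in item 2. Item 3 is parallel repetition, and item 1 is close to the work of Fabia\'nski et al.~\cite{FPST} on relations without long semi-ladders.

We do not prove \PIH, and our algorithm is for edge deletion in undirected graphs only. The lower bound does carry over to \textsc{Node Unique Label Cover}, and hence to \textsc{Colorful Walk Cover}, with parameter $k$ alone: subdivide every edge, and replace every original vertex by $2k$ twins.

\subsection*{Our Methods}

\noindent\textbf{\FPT-Inapproximability.}
A path between two variables can be built so that it needs one deletion if an inequality between their values holds, and at least two otherwise. Constraints of this form are familiar from \Wone-hardness proofs~\cite{MS}. An equality is a pair of inequalities, and a failed equality fails exactly one of them. This gives the ratio $3/2$.

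\smallskip\noindent\textbf{Constraints without Large Matchings.}
Take a solution of the basic linear programming relaxation of BCSP, and sample the variables independently. Suppose that two random pairs $(a,b)$ and $(a',b')$ from the distribution of a constraint $R$ almost always satisfy $(a,b')\in R$ or $(a',b)\in R$. By symmetry, the constraint is then satisfied with probability almost $1/2$. We enforce this condition by branching. One branch uses up an edge of an induced matching, which can happen only a bounded number of times. The other lowers the maximum entropy of a solution, which can happen $\Oh(\log N)$ times for a fixed parameter. A search tree of this shape has \FPT{} size.

\smallskip\noindent\textbf{\FPT-Approximation.}
After iterative compression~\cite{RSV} it suffices to cover $\Oh(k)$ terminals by labeled regions, which we call \emph{patches}. The patches are laid one over another, and an edge that is deleted for one patch need not be paid for if a later patch touches it. We show that there is a sequence of patches, drawn from a short list, that deletes at most $2k$ edges and pays for at most $k$. Each saving is a binary constraint between two patches, and its relation has no large induced matching. Realizing half of the savings leaves $3k/2$ edges.

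The list of patches comes from the half-integral relaxation and branching scheme of~\cite{IWY}, and resembles the important balanced subgraphs of~\cite{DJOOW23}. We need, and prove, an additional exchange inequality that controls the total of $2k$.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$. Graphs may have parallel edges but no loops. An edge \emph{touches} a vertex set if it has an endpoint in it. We assume $|\Sigma|\ge2$. Permutations and relations are listed explicitly in the input.

\smallskip\noindent\textbf{Parameterized Complexity.}
An \FPT{} algorithm runs in time $f(k)N^{\Oh(1)}$ for a computable function $f$. For a promise problem we require this bound on all inputs, which can be ensured by a clock. A $\rho$-approximation for \ULC{} either returns a labeling that violates at most $\rho k$ edges, or correctly reports that $\opt>k$.

\smallskip\noindent\textbf{Constraint Satisfaction.}
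A BCSP instance has variables $x$ with finite domains $A_x$, and a list of $m$ constraints $c=(x,y,R_c)$ with $x\ne y$ and $R_c\subseteq A_x\times A_y$. Its \emph{value} is the largest fraction of constraints satisfied by an assignment. An \emph{induced matching} in $R$ is a set of pairs $(a_i,b_i)$ such that $(a_i,b_j)\in R$ if and only if $i=j$.

The \emph{incidence game} of an instance has, besides the old variables, a variable $z_c$ with domain $R_c$ for every constraint $c=(x,y,R_c)$. Its constraints say that $z_c$ agrees with $x$, and that $z_c$ agrees with $y$. It is satisfiable if the instance is. If the instance has value at most $1-\epsilon$, the game has value at most $1-\epsilon/2$. No two variables of the game share two constraints, so it makes no difference to \PIH{} whether the parameter counts variables or constraints. The incidence game is a projection game, so the following applies to it.

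\begin{proposition}[Rao~\cite{Rao}]\label{prop:rao}
There is a constant $\gamma>0$ such that the $t$-fold parallel repetition of a projection game of value at most $1-\eta$ has value at most $(1-\eta/2)^{\gamma\eta t}$.
\end{proposition}

\smallskip\noindent\textbf{Cuts.}
We use the standard bound on important cuts.

\begin{proposition}[see {\cite[Chapter 8]{book}}]\label{prop:imp}
For distinct vertices $r,z$ of a graph and an integer $k$, there is a family of at most $4^k$ edge cuts between $r$ and $z$, each of size at most $k$, with the following property. For every $r$--$z$ cut $C$ of size at most $k$, the family has a member $C'$ such that every vertex reachable from $r$ after deleting $C$ is also reachable from $r$ after deleting $C'$.
\end{proposition}

\section{Parameterized Inapproximability}\label{sec:hard}

In this section we prove the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:equiv} and the lower bounds of Theorem~\ref{thm:tri}. All reductions are many-one, so they also preserve \Wone-hardness.

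\subsection{Equalities and Inequalities}

Let $f\colon A_x\to\{0,\dots,n\}$ and $g\colon A_y\to\{0,\dots,n\}$. An \emph{equality constraint} has the form $f(a)=g(b)$, and an \emph{order constraint} has the form $g(b)\le f(a)$.

\begin{lemma}\label{lem:order}
Assume \PIH{} and fix $\eta>0$. No \FPT{} algorithm tells satisfiable instances from
\begin{enumerate}
\item instances of value at most $\eta$, even if all constraints are equality constraints;
\item instances of value at most $(1+\eta)/2$, even if all constraints are order constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\epsilon$-\textsc{gap-BCSP}, form the incidence game, and repeat it $t$ times in parallel. By Proposition~\ref{prop:rao}, a constant $t$ depending on $\epsilon$ and $\eta$ lowers the value of a no-instance to at most $\eta$. The result has $(2m)^t$ constraints, each of which is a projection and hence an equality constraint. This proves item 1.

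For item 2, replace each constraint $f(a)=g(b)$ by the two constraints $g(b)\le f(a)$ and $n-g(b)\le n-f(a)$. Both hold if the equality holds, and exactly one holds otherwise.
\end{proof}

An equality constraint arises from a matching, and an order constraint from a half graph, by renaming, deleting and duplicating elements. So Lemma~\ref{lem:order} gives the lower bounds in items 2 and 3 of Theorem~\ref{thm:tri}.

\subsection{Reduction}

\begin{lemma}\label{lem:hard}
Under \PIH, $\rho$-\textsc{gap-ULC} has no \FPT{} algorithm for any $1<\rho<3/2$.
\end{lemma}

\begin{proof}
Take an instance with $m$ order constraints and pairwise disjoint domains. Let $\Sigma$ be the union of the domains together with two spare symbols, and set $k=m$.

We first give each vertex $v$ a list $L(v)$ of allowed labels. Every variable $x$ is a vertex, with $L(x)=A_x$. For each constraint $g(b)\le f(a)$ on $(x,y)$, add a path $x=v_0,v_1,\dots,v_{n+1}=y$ whose edges carry the identity, and put
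\[
L(v_i)=\{a\in A_x: f(a)\ge i\}\cup\{b\in A_y: g(b)<i\}\qquad(i\in[n]).
\]
To enforce $L(v)$, join $v$ to a new vertex by $2m$ identity edges and by $2m$ edges carrying a permutation whose set of fixed points is $L(v)$. Such a permutation exists because of the spare symbols. These edges can all be satisfied if the label of $v$ is in $L(v)$. Otherwise at least $2m$ of them are violated.

Given a satisfying assignment, with values $a$ and $b$ at $x$ and $y$, label $v_0,\dots,v_{f(a)}$ by $a$ and the rest of the path by $b$. This respects the lists and violates one edge per path, so $\opt\le m$.

Conversely, take a labeling that violates fewer than $2m$ edges. It respects the lists, so it defines an assignment. Each path has a violated edge, since $A_x\cap A_y=\emptyset$. If $v_iv_{i+1}$ is the only one, then $v_i$ has the label $a$ of $x$ and $v_{i+1}$ has the label $b$ of $y$. The lists give $g(b)\le i\le f(a)$, so the constraint holds. Hence an instance of value at most $(1+\eta)/2$ yields $\opt\ge 2m-(1+\eta)m/2=(3-\eta)m/2$. Apply Lemma~\ref{lem:order} with $\eta<3-2\rho$.
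\end{proof}

\section{Constraints without Large Matchings}

In this section we prove the algorithmic parts of Theorem~\ref{thm:tri}.

\subsection{Branching on Entropy}

Fix a BCSP instance of size $N$ with $m\ge1$ constraints. For a family $S=(S_c)$ with $S_c\subseteq R_c$, let $\Pi(S)$ be the following polytope. A point $\nu\in\Pi(S)$ consists of a probability distribution $\nu_x$ on $A_x$ for each variable $x$, and a distribution $\nu_c$ on $S_c$ for each constraint $c=(x,y,R_c)$, such that the marginals of $\nu_c$ are $\nu_x$ and $\nu_y$. We call the points of $\Pi((R_c))$ \emph{fractional solutions}.

Suppose that for each $c$ we are given a loopless graph on the vertex set $R_c$. Adjacent pairs are said to be \emph{in conflict}. Let $K_c(s)$ be the set of pairs in conflict with $s\in R_c$.

\begin{lemma}\label{lem:entropy}
Suppose that no conflict graph has a clique of more than $q\geq 1$ vertices, and let $\epsilon=1/(2m)$. If the instance is satisfiable, then in time $(2mq)^{\Oh(mq)}N^{\Oh(1)}$ we can find a fractional solution $\nu$ such that, for every $c$, two independent samples from $\nu_c$ are in conflict with probability at most $\epsilon$.
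\end{lemma}

\begin{proof}
Let $H(\nu)$ be the sum over all $c$ of the entropy of $\nu_c$, with natural logarithms. Then $0\le H(\nu)\le m\ln N$. Let $h(S)$ be the maximum of $H$ on $\Pi(S)$.

In polynomial time we can find $\nu\in\Pi(S)$ with $H(\nu)\ge h(S)-\epsilon^2/2$. Indeed, on $[0,1]$ the function $-t\ln t$ is within $1/T$ of the minimum of its tangents at $1/T,2/T,\dots,1$. We take $T=\lceil 8N/\epsilon^2\rceil$, round the coefficients of the tangents with a further error of at most $1/T$, and solve the resulting linear program.

The algorithm explores a search tree whose nodes are families $S$, starting from $S_c=R_c$. If $\Pi(S)$ is empty, the node is a leaf. Otherwise compute $\nu$ as above. If $\nu_c(K_c(s))\le\epsilon$ for all $c$ and all $s\in S_c$, then $\nu$ is as required, and we return it. If not, choose $c$ and a \emph{pivot} $s\in S_c$ with $\nu_c(K_c(s))>\epsilon$, and create two children:
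\[
\textbf{keep: } S_c\leftarrow S_c\cap K_c(s),\qquad\qquad \textbf{drop: } S_c\leftarrow S_c\setminus K_c(s).
\]

Consider a path from the root. The pivots of its keep steps for a fixed constraint are pairwise in conflict, so the path has at most $mq$ keep steps.

No step increases $h$. We claim that a drop step from $S$ to $S'$ either makes the polytope empty or lowers $h$ by at least $\epsilon^2/2$. Let $\nu'\in\Pi(S')$. Since $\nu'_c(K_c(s))=0$, we have $\|\nu_c-\nu'_c\|_1>2\epsilon$. By Pinsker's inequality, the entropy of the average of two distributions $p,p'$ exceeds the average of their entropies by at least $\|p-p'\|_1^2/8$. Therefore
\[
h(S)\ \ge\ H\Big(\frac{\nu+\nu'}{2}\Big)\ \ge\ \frac{H(\nu)+H(\nu')}{2}+\frac{\epsilon^2}{2}.
\]
Together with $H(\nu)\ge h(S)-\epsilon^2/2$, this gives $H(\nu')\le h(S)-\epsilon^2/2$, as claimed.

The depth of the tree is thus at most $L=\Oh(mq+m^3\log N)$. A node is determined by its depth and the positions of its keep steps, so there are at most $(L+1)^{mq+1}$ nodes. The inequality $(\ln N)^r\le r^rN$ gives the time bound.

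Finally, fix a satisfying assignment. If its pairs lie in the sets $S_c$ of a node, then the polytope of that node is nonempty, and its pairs lie in the sets of one of the children, if there are any. Following these children, we reach a node at which a fractional solution is returned.
\end{proof}

\subsection{Rounding}

For pairs $s=(a,b)$ and $s'=(a',b')$ of a relation $R$, call $(a,b')$ and $(a',b)$ their \emph{crossings}.

\begin{lemma}\label{lem:half}
Suppose that no relation of a satisfiable BCSP instance has an induced matching of more than $q$ pairs. Then an assignment satisfying at least $m/2$ constraints can be found in time $(2mq)^{\Oh(mq)}N^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Declare two pairs of $R_c$ to be in conflict if neither crossing is in $R_c$. A clique is then an induced matching, so Lemma~\ref{lem:entropy} provides a fractional solution $\nu$.

Sample each variable $x$ independently from $\nu_x$. Let $(a,b)$ and $(a',b')$ be independent samples from $\nu_c$. Each of their two crossings has the same distribution as the values sampled for the variables of $c$. At least one crossing is in $R_c$ with probability at least $1-\epsilon$. Hence $c$ is satisfied with probability at least $(1-\epsilon)/2$.

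The expected number of satisfied constraints is at least $m/2-1/4$. The method of conditional expectations finds an assignment that satisfies at least this many, and an integer that is at least $m/2-1/4$ is at least $m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The lower bounds were proved in Section~\ref{sec:hard}. For the algorithms, we try all $2^m$ subsets of the constraints, one of which is the set satisfied by an optimal assignment. So we may assume that the instance is satisfiable. If $M_t\notin\cF$, then no relation has an induced matching of $t$ pairs, and item 2 follows from Lemma~\ref{lem:half}.

For item 1, choose $t$ with $M_t,H_t\notin\cF$. Now declare two pairs to be in conflict if at least one crossing is missing from $R_c$. Given a clique $(a_1,b_1),(a_2,b_2),\dots$, color each pair of indices $i<j$ according to whether only $(a_i,b_j)$, only $(a_j,b_i)$, or neither is in $R_c$. A monochromatic set of $t$ indices induces $H_t$ or $M_t$. By Ramsey's theorem, the cliques have size bounded in terms of $t$. Apply Lemma~\ref{lem:entropy} and round as above. Each constraint is now satisfied with probability at least $1-\epsilon$. The expected number of satisfied constraints is at least $m-1/2$, so we find a satisfying assignment.
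\end{proof}

\section{Parameterized Approximation}

In this section we prove Theorem~\ref{thm:approx} and complete the proof of Theorem~\ref{thm:equiv}. The first two subsections compute a short list of patches. The third shows that the list contains a good sequence, and the fourth searches for that sequence by constraint satisfaction.

\subsection{Partial Labelings}

A \emph{partial labeling} $\psi$ assigns labels to a set $\dom\psi\subseteq V(G)$. For an edge $e$, put
\[
w_e(\psi)=\begin{cases}
1&\text{if exactly one endpoint of $e$ is in $\dom\psi$,}\\
2&\text{if both endpoints are in $\dom\psi$ and $\psi$ violates $e$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a spanning subgraph $F$ of $G$, let $w_F(\psi)=\sum_{e\in E(F)}w_e(\psi)$ and $\delta_F(\psi)=\{e\in E(F):w_e(\psi)>0\}$. We omit the subscript when $F=G$. The partial labeling $\sigma\oplus\psi$ agrees with $\sigma$ on $\dom\sigma$ and with $\psi$ elsewhere. The restriction of $\psi$ to $\dom\psi\setminus U$ is denoted by $\psi-U$.

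\begin{lemma}[cf.~\cite{IWY}]\label{lem:mincut}
Given a nonempty partial labeling $\phi$, an extension of $\phi$ that minimizes $w_F$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Form the graph on $V(G)\times\Sigma$ that has an edge between $(u,b)$ and $(v,\pi_e(b))$ for every $e=uv\in E(F)$ and $b\in\Sigma$. Compute a minimum cut between $\{(u,\phi(u)):u\in\dom\phi\}$ and $\{(u,b):u\in\dom\phi,\ b\neq\phi(u)\}$. Every extension $\psi$ of $\phi$ gives such a cut, with source side $\{(v,\psi(v)):v\in\dom\psi\}$ and size $w_F(\psi)$.

Conversely, given a source side $T$, put $T_v=\{b:(v,b)\in T\}$, and define $\psi(v)=b$ whenever $T_v=\{b\}$. Then $\psi$ extends $\phi$. An edge $e=uv$ contributes $|\pi_e(T_u)\mathbin{\triangle}T_v|\ge w_e(\psi)$ edges to the cut.
\end{proof}

The first inequality of the next lemma is the usual persistence property of this relaxation. The second is the additional inequality that we need.

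\begin{lemma}\label{lem:exchange}
Let $\sigma$ minimize $w_F$ among the extensions of $\phi$. Then every extension $\psi$ of $\phi$ satisfies
\[
|\delta_F(\sigma\oplus\psi)|\le|\delta_F(\psi)|\qquad\text{and}\qquad w_F(\sigma\oplus\psi)\le w_F(\psi).
\]
\end{lemma}

\begin{proof}
Partition $\dom\sigma$ into the set $A$ where $\psi$ agrees with $\sigma$, the set $B$ where $\psi$ has a different label, and the set $C$ where $\psi$ is undefined. Let $O=V(G)\setminus\dom\sigma$. Let $\sigma_1$ and $\sigma_2$ be the restrictions of $\sigma$ to $A$ and to $A\cup C$. Both extend $\phi$, so $w_F(\sigma_1),w_F(\sigma_2)\ge w_F(\sigma)$. It is therefore enough to show that every edge $e$ satisfies
\begin{align*}
\min\{1,w_e(\sigma\oplus\psi)\}-\min\{1,w_e(\psi)\}&\le w_e(\sigma)-w_e(\sigma_1),\\
w_e(\sigma\oplus\psi)-w_e(\psi)&\le 2w_e(\sigma)-w_e(\sigma_1)-w_e(\sigma_2).
\end{align*}
Suppose first that both endpoints of $e$ are in $\dom\sigma$. Then $w_e(\sigma\oplus\psi)=w_e(\sigma)$, and both inequalities can be read from the following table. A star stands for $0$ or $2$.
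\begin{center}
\begin{tabular}{c|cccccc|cccccc}
&\multicolumn{6}{c|}{$w_e(\sigma)=0$}&\multicolumn{6}{c}{$w_e(\sigma)=2$}\\
endpoints&$AA$&$AB$&$AC$&$BB$&$BC$&$CC$&$AA$&$AB$&$AC$&$BB$&$BC$&$CC$\\\hline
$w_e(\sigma_1)$&0&1&1&0&0&0&2&1&1&0&0&0\\
$w_e(\sigma_2)$&0&1&0&0&1&0&2&1&2&0&1&2\\
$w_e(\psi)$&0&2&1&$*$&1&0&2&$*$&1&$*$&1&0
\end{tabular}
\end{center}
The entry $w_e(\psi)=2$ in the second column uses that $\pi_e$ is a bijection.

If the endpoints are of type $AO$ or $OO$, both sides of both inequalities are $0$. For type $BO$ the right-hand sides are $1$ and $2$, which are the largest possible values of the left-hand sides. For type $CO$ both right-hand sides are $1$. If $\psi$ labels the endpoint in $O$, then $w_e(\psi)=1$. If it does not, then $w_e(\sigma\oplus\psi)=1$. In either case both left-hand sides are at most $1$.
\end{proof}

\subsection{Enumerating Patches}

A \emph{patch} rooted at $r$ is a partial labeling $\phi$ such that $r\in\dom\phi$ and $G[\dom\phi]$ is connected.

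\begin{lemma}\label{lem:patches}
Given $r\in V(G)$ and $a\in\Sigma$, we can compute in time $8^kN^{\Oh(1)}$ a family $\cP(r,a)$ of at most $8^k$ patches rooted at $r$, each with $|\delta(\phi)|\le k$, that has the following property. For every partial labeling $\psi$ with $\psi(r)=a$ and $|\delta(\psi)|\le k$, there is a patch $\phi\in\cP(r,a)$, with domain $U$ say, such that
\begin{enumerate}
\item[(i)] $|\delta(\phi)\cup\delta(\psi-U)|\le|\delta(\psi)|$, and
\item[(ii)] $|\delta(\phi)|+w(\psi-U)\le w(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a branching algorithm. A state consists of a patch $\phi$ and a set $D$ of edges that touch $\dom\phi$. Write $F=G-D$, and let $\mu(\phi,D)$ be the minimum of $w_F$ over the extensions of $\phi$. It is computed by Lemma~\ref{lem:mincut}. Initially $\phi$ only assigns $a$ to $r$, and $D=\emptyset$. A state with $2|D|+\mu(\phi,D)>2k$ is discarded.

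If no edge of $F$ leaves $\dom\phi$, the state is final, and we output $\phi$ provided that $|\delta(\phi)|\le k$. Otherwise take an edge $e$ of $F$ from $\dom\phi$ to a vertex $v\notin\dom\phi$. Let $\phi^+$ be the extension of $\phi$ to $v$ that satisfies $e$. There are two cases.
\begin{itemize}
\item \textbf{Free step.} If $\mu(\phi^+,D)=\mu(\phi,D)$, replace $\phi$ by an extension $\sigma$ of $\phi^+$ that minimizes $w_F$. We may take $\sigma$ to be a patch, because removing the other components of $G[\dom\sigma]$ does not increase $w_F$. Note that $\sigma$ is also a minimizer among the extensions of $\phi$.
\item \textbf{Branching step.} Otherwise, continue with both $(\phi^+,D)$ and $(\phi,D\cup\{e\})$.
\end{itemize}

Deleting an edge lowers $\mu$ by at most $2$, so $2|D|+\mu(\phi,D)$ never decreases. It strictly increases in the first branch. A path to a state that is not discarded therefore takes the first branch at most $2k$ times and the second at most $k$ times. Each free step enlarges $\dom\phi$. The bounds on the time and on the size of the family follow.

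Now fix $\psi$. For a state $(\phi,D)$, let $\psi^*=\phi\oplus\psi$, and let $D^*$ be the set of edges of $D$ that touch $\dom\psi\setminus\dom\phi$. We follow a path of states along which
\begin{equation}\label{eq:inv}
|D|+|\delta_F(\psi^*)|\le|\delta(\psi)|\qquad\text{and}\qquad |D|+|D^*|+w_F(\psi^*)\le w(\psi).
\end{equation}
Both inequalities hold initially. The first gives $2|D|+\mu(\phi,D)\le2|D|+2|\delta_F(\psi^*)|\le2k$, so no state on the path is discarded.

A free step replaces $\psi^*$ by $\sigma\oplus\psi^*$ and does not enlarge $D^*$. It preserves \eqref{eq:inv} by Lemma~\ref{lem:exchange}. In a branching step, if $w_e(\psi^*)=0$ we take the first branch. This leaves $\psi^*$ unchanged and does not enlarge $D^*$. Otherwise we take the second branch, which moves $e$ from $\delta_F(\psi^*)$ to $D$. Here $w_e(\psi^*)=2$ if $v\in\dom\psi$, which is exactly when $e$ joins $D^*$, and $w_e(\psi^*)=1$ otherwise. So the left-hand sides of \eqref{eq:inv} are unchanged.

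At the final state, let $U=\dom\phi$. No edge of $F$ leaves $U$. Hence $\delta(\phi)\cup\delta(\psi-U)\subseteq D\cup\delta_F(\psi^*)$, which gives (i) and shows that $\phi$ is output. Moreover,
\[
|\delta(\phi)|\le|D|+w_F(\phi),\qquad w(\psi-U)=|D^*|+w_F(\psi-U),\qquad w_F(\phi)+w_F(\psi-U)=w_F(\psi^*).
\]
With the second inequality of \eqref{eq:inv}, these give (ii).
\end{proof}

Let $\cP(r)=\bigcup_{a\in\Sigma}\cP(r,a)$. This family has at most $8^k|\Sigma|$ members. Trying all of them for $k$ roots at once would take time $|\Sigma|^{\Omega(k)}$, which is what we must avoid.

\subsection{Sequences of Patches}

Fix a labeling $\alpha$ of $G$, and a set $X$ of \emph{terminals} that contains an endpoint of every edge violated by $\alpha$. Consider a sequence of patches $\phi_1,\dots,\phi_p$ with domains $U_1,\dots,U_p$. A \emph{slot} is a pair $(i,e)$ with $e\in\delta(\phi_i)$. It is \emph{absorbed} if $e$ touches $U_j$ for some $j>i$, and \emph{live} otherwise. Every edge of $\delta(\phi_j)$ touches $U_j$, so each edge belongs to at most one live slot.

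\begin{lemma}\label{lem:overlay}
If $X\subseteq U_1\cup\dots\cup U_p$, then every edge violated by $\phi_p\oplus(\dots\oplus(\phi_1\oplus\alpha))$ belongs to a live slot.
\end{lemma}

\begin{proof}
An edge that touches no $U_i$ has no terminal endpoint and keeps its labels from $\alpha$, so it is satisfied. For any other edge $e$, let $i$ be the last index such that $e$ touches $U_i$. If $e\in\delta(\phi_i)$, then $(i,e)$ is live. Otherwise $\phi_i$ labels both endpoints of $e$ and satisfies it, and these labels are not overwritten.
\end{proof}

\begin{lemma}\label{lem:sequence}
If $\opt\le k$, then there are distinct terminals $r_1,\dots,r_p$ and patches $\phi_i\in\cP(r_i)$ whose domains cover $X$, such that the sequence has at most $2k$ slots and at most $k$ live slots.
\end{lemma}

\begin{proof}
Let $\psi_0$ be a labeling of $G$ that violates at most $k$ edges. As long as $\dom\psi_{i-1}$ contains a terminal $r_i$, apply Lemma~\ref{lem:patches} to $\psi_{i-1}$ and $r_i$ to obtain $\phi_i$, and put $\psi_i=\psi_{i-1}-U_i$. By (i), $|\delta(\psi_i)|\le k$ throughout, so the lemma can always be applied. Summing (ii) over all steps gives
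\[
\sum_i|\delta(\phi_i)|\le w(\psi_0)\le2k.
\]

Let $Z_i$ be the set of edges in live slots of the sequence $\phi_1,\dots,\phi_i$, with $Z_0=\emptyset$. It consists of $\delta(\phi_i)$ and the edges of $Z_{i-1}$ that do not touch $U_i$. An edge of $\delta(\psi_{i-1})$ that does not touch $U_i$ is in $\delta(\psi_i)$. Thus
\[
Z_i\cup\delta(\psi_i)\ \subseteq\ \delta(\phi_i)\cup\delta(\psi_i)\cup\big(Z_{i-1}\setminus\delta(\psi_{i-1})\big).
\]
By (i), the right-hand side has at most $|Z_{i-1}\cup\delta(\psi_{i-1})|$ elements. By induction, $|Z_p|\le|\delta(\psi_0)|\le k$.
\end{proof}

Next we show that absorption has no large induced matching. This is a form of the anti-isolation lemma of Pilipczuk and Wahlstr\"om~\cite{PW}, whose proof we recall.

\begin{lemma}\label{lem:anti}
Let $\phi_1,\dots,\phi_t$ be patches rooted at the same vertex $r$, with $|\delta(\phi_i)|\le k$ for all $i$. Let $e_1,\dots,e_t$ be edges such that $e_i$ touches $\dom\phi_j$ if and only if $i=j$. Then $t\le(k+1)4^{k+1}$.
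\end{lemma}

\begin{proof}
Choose an endpoint $v_i\in\dom\phi_i$ of each $e_i$, and add a new vertex $z$ adjacent to $v_1,\dots,v_t$. The edges of $G$ leaving $\dom\phi_i$, together with $v_iz$, form an $r$--$z$ cut of size at most $k+1$ after whose deletion $v_i$ is reachable from $r$. So one of the at most $4^{k+1}$ cuts of Proposition~\ref{prop:imp} leaves $v_i$ reachable, and that cut must contain $v_iz$. These cuts have at most $(k+1)4^{k+1}$ edges in total.
\end{proof}

\subsection{Reduction to Constraint Satisfaction}

\begin{lemma}\label{lem:tocsp}
Given a labeling $\alpha$ that violates at most $3k/2+1$ edges, we can construct, in time $2^{\Oh(k\log k)}N^{\Oh(1)}$, a list of $2^{\Oh(k\log k)}$ BCSP instances. Each instance has $\Oh(k)$ variables and $m$ constraints, and comes with an integer $d$ such that $m\le d\le2k$ and $d-m\le k$. Moreover:
\begin{enumerate}
\item if $\opt\le k$, then one of the instances is satisfiable;
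\item an assignment satisfying $m'$ constraints of an instance yields, in polynomial time, a labeling of $G$ that violates at most $d-m'$ edges;
\item no relation has an induced matching of more than $(k+1)4^{k+1}$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ consist of one endpoint of each edge violated by $\alpha$. Compute $\cP(r)$ for every $r\in X$, and fix an order on $\delta(\phi)$ for each patch $\phi$ in these families. We create one instance for each choice of the following data:
\begin{itemize}
\item distinct terminals $r_1,\dots,r_p$, and an index $\iota(x)\in[p]$ for every $x\in X$;
\item integers $d_1,\dots,d_p\ge0$ with sum $d\le2k$;
\item a set of $m\ge d-k$ pairs $(i,h)$ with $i\in[p]$ and $h\in[d_i]$, and for each of them an index $j(i,h)\in\{i+1,\dots,p\}$.
\end{itemize}
The instance has $p$ variables. The $i$th variable ranges over the patches $\phi\in\cP(r_i)$ such that $|\delta(\phi)|=d_i$ and $\dom\phi\supseteq\iota^{-1}(i)$. For each chosen pair $(i,h)$ there is a constraint saying that the $h$th edge of $\delta(\phi_i)$ touches $\dom\phi_{j(i,h)}$. Instances with an empty domain or an empty relation are omitted.

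For item 1, take the sequence from Lemma~\ref{lem:sequence} and choose the data that describe it, with one pair for each absorbed slot. For item 2, any assignment is a sequence of patches that covers $X$ and has $d$ slots. Distinct satisfied constraints give distinct absorbed slots, so Lemma~\ref{lem:overlay} applies. Item 3 is Lemma~\ref{lem:anti} with root $r_{j(i,h)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Insert the edges of $G$ one at a time, maintaining a labeling that violates at most $3k/2$ of the edges inserted so far. After an insertion it violates at most $3k/2+1$. Apply Lemma~\ref{lem:tocsp} to the current graph, and run the algorithm of Lemma~\ref{lem:half} on each instance. Instances with $m=0$ are solved by any assignment.

If we obtain an assignment that satisfies at least $m/2$ constraints of some instance, then we get a labeling that violates at most
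\[
d-\frac m2=\frac{d+(d-m)}{2}\le\frac{2k+k}{2}=\frac{3k}{2}
\]
edges, and we continue with it. Otherwise no instance is satisfiable. Then the current subgraph, and hence $G$, has $\opt>k$. The running time follows from $m\le2k$ and $q=(k+1)4^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:hard} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Suppose that \PIH{} fails. Fix $\rho>1$ and let $\epsilon=(\rho-1)/2$. By running an algorithm for $(\epsilon/2)$-\textsc{gap-BCSP} on the incidence game, we obtain an \FPT{} test that accepts all satisfiable BCSP instances and accepts only instances of value greater than $1-\epsilon$. Instances without constraints are accepted.

Given an instance of $\rho$-\textsc{gap-ULC}, run the algorithm of Theorem~\ref{thm:approx}, and reject if it reports $\opt>k$. Otherwise apply Lemma~\ref{lem:tocsp} to the labeling found, and accept if and only if the test accepts one of the resulting instances. If $\opt\le k$, we accept by item 1 of that lemma. If we accept, then item 2 gives
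\[
\opt\le d-(1-\epsilon)m\le k+2\epsilon k=\rho k.
\]
So $\rho$-\textsc{gap-ULC} is \FPT{} for every $\rho>1$, and (c) fails.
\end{proof}

\section{Conclusion}

We close with three questions.
\begin{itemize}
\item Does $\FPT\neq\Wone$ exclude some ratio $\rho>1$ for \ULC? By Theorem~\ref{thm:equiv}, this is the same as asking whether it implies \PIH.
\item What are the best ratios for \textsc{Node Unique Label Cover} and \textsc{Colorful Walk Cover} with parameter $k$ alone? A deleted vertex may border many patches, so the bound of $2k$ slots needs a new argument.
\item Can the ratio $3/2$ be reached in time $2^{k^{\Oh(1)}}N^{\Oh(1)}$? The double exponential comes only from combining Lemma~\ref{lem:anti} with Lemma~\ref{lem:entropy}.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk and M.~Pilipczuk, \emph{Designing FPT algorithms for cut problems using randomized contractions}, SIAM J. Comput. 45 (2016).
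\bibitem{book} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.
\bibitem{DJOOW23} K.~K.~Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om, \emph{Almost consistent systems of linear equations}, SODA 2023.
\bibitem{DJOOW26} K.~K.~Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om, \emph{Optimal FPT-approximability for modular linear equations}, arXiv:2604.10369, 2026.
\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk, \emph{Progressive algorithms for domination and independence}, STACS 2019.
\bibitem{GT} A.~Gupta and K.~Talwar, \emph{Approximating unique games}, SODA 2006.
\bibitem{GLRSW} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun and K.~Wu, \emph{Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis}, STOC 2024.
\bibitem{IWY} Y.~Iwata, M.~Wahlstr\"om and Y.~Yoshida, \emph{Half-integrality, LP-branching, and FPT algorithms}, SIAM J. Comput. 45 (2016).
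\bibitem{KLM} Karthik C.~S., E.~Lee and P.~Manurangsi, \emph{On equivalence of parameterized inapproximability of $k$-median, $k$-max-coverage, and 2-CSP}, IPEC 2024.
\bibitem{Khot} S.~Khot, \emph{On the power of unique 2-prover 1-round games}, STOC 2002.
\bibitem{Lin} B.~Lin, \emph{Constant approximating $k$-clique is W[1]-hard}, STOC 2021.
\bibitem{LRSZ} D.~Lokshtanov, M.~S.~Ramanujan, S.~Saurabh and M.~Zehavi, \emph{Parameterized complexity and approximability of Directed Odd Cycle Transversal}, SODA 2020; arXiv:1704.04249.
\bibitem{MS} D.~Marx and A.~Sidiropoulos, \emph{The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems}, SoCG 2014.
\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch, \emph{ETH is dead, long live SH}, arXiv:2611.02650, 2026.
\bibitem{PW} M.~Pilipczuk and M.~Wahlstr\"om, \emph{Directed multicut is W[1]-hard, even for four terminal pairs}, SODA 2016.
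\bibitem{Rao} A.~Rao, \emph{Parallel repetition in projection games and a concentration bound}, SIAM J. Comput. 40 (2011).
\bibitem{RSV} B.~Reed, K.~Smith and A.~Vetta, \emph{Finding odd cycle transversals}, Oper. Res. Lett. 32 (2004).
\end{thebibliography}

\end{document}
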